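\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[linesnumbered,noend,noline,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\SetArgSty{textup}
\SetAlgorithmName{Procedure}{procedure}{List of Procedures}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dc}{{\downarrow}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title[Coverability in Well Behaved Transition Systems]
{Coverability in Well Behaved Transition Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Blondin, Finkel and McKenzie showed that coverability is decidable
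  for ideally effective monotone transition systems whose ordering has
  no infinite antichain. The difficulty lies in writing a downward
  closed set as a finite union of ideals, which is usually done by a
  reduction to well-quasi-orderings or by the Erd\H{o}s--Tarski
  analysis of strong antichains. We replace both by one observation: a
  nonempty set that is not directed is the union of two directed sets
  and two sets of the form ``all elements incomparable with a given
  one''. This gives a short proof of the full decidability theorem
  that invokes no outside result.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Well-structured transition systems} (WSTS) go back to work of
Finkel in 1987~\cite{Fin87}. Their states are well-quasi-ordered, and a
larger state can simulate the moves of a smaller one. The coverability
problem asks whether some state above a given target is reachable. For
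WSTS it was solved by a backward algorithm~\cite{ACJT96}, and later by
forward algorithms that search for inductive
invariants~\cite{GRV06,FG09,BFM14}.

In 2016, Blondin, Finkel and McKenzie~\cite{BFM17} discovered that the
forward method does not need the ordering to be well-founded. They
called a monotone system with no infinite antichain a \emph{well
  behaved transition system} (WBTS). Their main
result~\cite[Corollary~4.4]{BFM17} is that coverability is decidable in
every ideally effective class of WBTS.

Their algorithm is simple. It explores the system forward while
enumerating finite unions of ideals, in the hope of meeting an
invariant that excludes the target. What takes work is to show that
such an invariant exists whenever the target is not coverable. This
rests on a theorem of order theory: in the absence of infinite
antichains, downward closed sets are finite unions of
ideals~\cite{ET43,Bon75}. The proofs of it that we know first build an
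auxiliary object, either a cofinal well-quasi-ordered subset or a
maximal strong antichain, and then derive the decomposition from that
object in a second argument.

Our contribution is a proof that needs no such object. Suppose that
$a,b\in U$ have no common upper bound in $U$. Then each element of $U$
is below one of them or incomparable with one of them. The elements
below $a$ form a directed set, and so do those below $b$. Any
obstruction to a finite decomposition therefore survives among the
elements incomparable with $a$, or among those incomparable with $b$.
Repeating this step lists an infinite antichain, and that is the whole
argument. We keep the algorithm of~\cite{BFM17}, with a shorter
verification that does without canonical ideal decompositions.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:wbts} recalls
WBTS, proves the decomposition theorem and compares the proof with
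earlier ones. Section~\ref{sec:cov} deduces that coverability is
decidable, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orderings}

Let $\leq$ be a \emph{quasi-ordering} on a set $X$, that is, a
reflexive and transitive relation. We write $a\perp b$ when neither
$a\leq b$ nor $b\leq a$. An \emph{antichain} is a set in which
$a\perp b$ for all distinct $a,b$. For $U\subseteq X$ and $a\in X$, put
\[
  \dc U=\{z\in X : z\leq u \text{ for some } u\in U\},\qquad
  \dc a=\dc\{a\},\qquad
  U_{\perp a}=\{u\in U : u\perp a\}.
\]
The set $U$ is \emph{downward closed} if $U=\dc U$. It is
\emph{directed} if it is nonempty and any two of its elements have a
common upper bound in $U$. An \emph{ideal} is a directed, downward
closed set. By transitivity, if $U$ is directed, then every finite
subset of $U$ has an upper bound in $U$, and $\dc U$ is an ideal.
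Finite unions may be empty.

\subsection{Monotone transition systems}

An \emph{ordered transition system} $\cS=(X,\to,\leq)$ consists of a
set $X$ of states, a binary relation $\to$ on $X$ and a quasi-ordering
$\leq$ on $X$. Branching may be infinite. Let $\to^*$ be the reflexive
and transitive closure of $\to$, and put
\[
  \Post(U)=\{w : u\to w \text{ for some } u\in U\},\qquad
  \Post^*(x)=\{w : x\to^* w\}.
\]
The system is \emph{monotone} if, whenever $z\to w$ and $z'\geq z$,
there is $w'\geq w$ with $z'\to^* w'$. A state $y$ is \emph{coverable}
from $x$ if $y\in\dc\Post^*(x)$.

\section{Well Behaved Transition Systems and Their Ideals}\label{sec:wbts}

\begin{defi}[\cite{BFM17}]
  A \emph{WBTS} is a monotone ordered transition system in which every
  antichain of states is finite.
\end{defi}

\subsection{Decomposition into finitely many directed sets}

The theorem below is due to Bonnet~\cite{Bon75} and is implicit in work
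of Erd\H{o}s and Tarski~\cite{ET43}. Goubault-Larrecq extended it to
topological spaces; see~\cite{GP17}. The proofs that we know follow one
of two routes.

The first route, associated with Bonnet and Fra\"iss\'e~\cite{Fra86},
is taken in~\cite[Theorem~3.3]{BFM17} and, for spaces, in~\cite{GP17}.
One extracts a cofinal well-founded subset, which is then
well-quasi-ordered. One shows that its downward closed sets are
well-founded under inclusion, decomposes them by Noetherian induction,
and carries the ideals back to the original set. In~\cite{BFM17}, the
well-quasi-ordered case is quoted from the literature.

The second route, that of Erd\H{o}s and Tarski, uses \emph{strong
  antichains}, sets in which no two distinct elements have a common
upper bound. Modern accounts appear in~\cite[Section~4.1]{FM14}
and~\cite{GP17}. In the shortest form known to us, call an element an
atom if the elements above it form a directed set. A recursive
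construction of an antichain shows that every element lies below an
atom. One then chooses a maximal strong antichain of atoms, uses the
hypothesis again to see that it is finite, and checks that the ideals
attached to its members cover the set. This route proves more, since it
only needs strong antichains to be finite, but coverability for WBTS
does not require the extra strength.

The following proof consists of a single recursion.

\begin{thm}\label{thm:dec}
  Let $X$ be quasi-ordered. If $V\subseteq X$ contains no infinite
  antichain, then $V$ is a finite union of directed sets. Hence
  $\dc V$ is a finite union of ideals.
\end{thm}

\begin{proof}
  Call a set \emph{bad} if it is not a finite union of directed sets. A
  bad set $U$ is nonempty and not directed, so some $a,b\in U$ have no
  common upper bound in $U$. Each $u\in U$ fails to be above one of
  $a,b$, and is therefore below that element or incomparable with it:
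  \begin{equation}\label{eq:split}
    U=(U\cap\dc a)\;\cup\;(U\cap\dc b)\;\cup\;U_{\perp a}\;\cup\;U_{\perp b}.
  \end{equation}
  The first two sets are directed, having greatest elements $a$ and
  $b$. So one of the last two is bad. Thus \emph{every bad set $U$ has
    an element $c$ such that $U_{\perp c}$ is bad}.

  If $U_0=V$ were bad, we could successively choose $c_n\in U_n$ with
  $U_{n+1}=(U_n)_{\perp c_n}$ bad. For $m>n$ we would have
  $c_m\in U_{n+1}$, so $c_m\perp c_n$, and the $c_n$ would form an
  infinite antichain in $V$. Hence $V=V_1\cup\dots\cup V_k$ with each
  $V_i$ directed, and $\dc V$ is the union of the ideals $\dc V_i$.
\end{proof}

The argument applies the hypothesis once, and it involves no
well-founded subset, no maximal family and no countability assumption.
Even transitivity is needed only at the very end, to pass from directed
sets to ideals.

Two of its ingredients are classical. Splitting a counterexample and
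keeping a part that is still a counterexample is the pattern of
Noetherian induction. Descending from $U$ to $U_{\perp c}$ is the usual
recursion on the tree of antichains, used for chain covers by
Abraham~\cite{Abr87} and for the ordinal width
in~\cite{KT90,DSS20}. What we add is the use of~\eqref{eq:split} to
join the two. We have not seen this argument elsewhere, although the
theorem has been rediscovered so often that we cannot rule out an
earlier occurrence.

\subsection{Effectiveness of ideals}

We use the computational setting of~\cite{BFM17}. The systems of a
class are given by indices. Their states and ideals are given by codes
in $\mathbb{N}$, and each state and each ideal has a code.

\begin{defi}[{\cite[Definition~3.4]{BFM17}}]\label{def:eff}
  A class of WBTS is \emph{ideally effective} if there are algorithms
  that, given a system of the class,
  \begin{enumerate}
  \item[(E1)] recognize the codes of its ideals;
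  \item[(E2)] compute the ideal $\dc z$ from a state $z$;
  \item[(E3)] decide whether $I\subseteq J$, for ideals $I$ and $J$;
  \item[(E4)] compute from an ideal $I$ a finite set $\Succ(I)$ of
    ideals whose union is $\dc\Post(I)$.
  \end{enumerate}
\end{defi}

Membership of a state in an ideal is then decidable, because $z\in I$
is equivalent to $\dc z\subseteq I$. We identify ideals with their
codes. The set $\Succ(I)$ may be redundant and may depend on the code of
$I$; only its union matters below.

\section{Deciding Coverability}\label{sec:cov}

Procedure~\ref{proc} below merges the two searches of~\cite{BFM17} into
one loop. The method comes from~\cite{GRV06,FG09,BFM14}, and
\cite{BFM17} traces the idea back to Pachl~\cite{Pac82}.

Fix a system $\cS=(X,\to,\leq)$ from an ideally effective class of
WBTS, and states $x,y\in X$. A \emph{certificate} is a finite set $\cF$
of ideals such that
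\begin{enumerate}
\item[(a)] $x\in\bigcup\cF$ and $y\notin\bigcup\cF$;
\item[(b)] for each $I\in\cF$, each $J\in\Succ(I)$ is contained in some
  member of $\cF$.
\end{enumerate}
Both conditions are decidable by (E2)--(E4). By (E1), we can compute a
list $\cF_0,\cF_1,\dots$ of all finite sets of ideals. Every round of
the procedure is therefore a finite computation.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  $\cL_0\leftarrow\{\dc x\}$\;
  \For{$n=0,1,2,\dots$}{
    \lIf{$y\in\bigcup\cL_n$}{\Return{\textit{true}}}
    \lIf{$\cF_n$ is a certificate}{\Return{\textit{false}}}
    $\cL_{n+1}\leftarrow\bigcup_{I\in\cL_n}\Succ(I)$\;
  }
  \caption{decides whether $y$ is coverable from $x$.}\label{proc}
\end{algorithm}

\begin{thm}\label{thm:cov}
  Procedure~\ref{proc} terminates. It returns \textit{true} exactly
  when $y$ is coverable from $x$.
\end{thm}

\begin{proof}
  Let $C=\dc\Post^*(x)$. Call a set $D$ an \emph{invariant} if it is
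  downward closed, contains $x$ and satisfies $\Post(D)\subseteq D$.
  Every invariant contains $\Post^*(x)$, hence $C$. Moreover $C$ is an
  invariant: if $x\to^* z'\geq z\to w$, then monotonicity gives
  $z'\to^* w'\geq w$ for some $w'$, so $w\in C$. It suffices to prove
  the two equivalences below, where $\cL_n$ is defined for all $n$ by
  the recurrence in the procedure.

  \smallskip\noindent
  \emph{(1) $y\in C$ if and only if $y\in\bigcup\cL_n$ for some $n$.}
  The sets $D_n=\bigcup\cL_n$ satisfy $D_0=\dc x$ and
  $D_{n+1}=\dc\Post(D_n)$. By induction they lie in the invariant $C$.
  Their union is an invariant, so it equals $C$.

  \smallskip\noindent
  \emph{(2) $y\notin C$ if and only if a certificate exists.}
  The union of a certificate is an invariant that omits $y$, so its
  existence implies $y\notin C$.

  Conversely, let $y\notin C$. Theorem~\ref{thm:dec}, applied to
  $V=\Post^*(x)$, gives a set $\cF=\{I_1,\dots,I_k\}$ of ideals with
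  union $C$. It satisfies (a). For (b), let $I\in\cF$ and
  $J\in\Succ(I)$, so that $J\subseteq\dc\Post(C)\subseteq C$. Suppose
  that $J$ is contained in no $I_i$. Pick $u_i\in J\setminus I_i$ for
  each $i$, and an upper bound $u\in J$ of $u_1,\dots,u_k$. As the
  $I_i$ are downward closed, $u$ belongs to none of them, contradicting
  $J\subseteq C$.
\end{proof}

The last step is the standard proof that ideals are prime, as
in~\cite[Proposition~4.2]{BFM17}. Since the procedure is uniform in
$\cS$, $x$ and $y$, we obtain the main theorem of~\cite{BFM17}.

\begin{cor}
  Every ideally effective class of WBTS has a decidable coverability
  problem.
\end{cor}

\begin{rem}
  Finiteness of antichains was used only inside $\Post^*(x)$. The
  procedure thus decides coverability from $x$ in any monotone system
  satisfying (E1)--(E4) in which no infinite antichain consists of
  states reachable from $x$.
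\end{rem}

\section{Conclusion}\label{sec:conc}

We have proved coverability decidable for WBTS under exactly the
hypotheses of Blondin, Finkel and McKenzie, without passing through
well-quasi-orderings or strong antichains. Monotonicity is used once,
to show that the coverable states form an invariant. Finiteness of
antichains is used once, through identity~\eqref{eq:split}, to show
that this invariant has a finite description. As in the original
proof, the description is shown to exist and is then sought by
enumeration, so the argument gives no bound on the running time.

\begin{thebibliography}{ACJT96}

\bibitem[Abr87]{Abr87}
U.~Abraham.
A note on Dilworth's theorem in the infinite case.
\emph{Order}, 4:107--125, 1987.

\bibitem[ACJT96]{ACJT96}
P.~A. Abdulla, K.~\v{C}er\=ans, B.~Jonsson, and Y.-K. Tsay.
General decidability theorems for infinite-state systems.
In \emph{Proc.\ LICS}, pages 313--321, 1996.

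\bibitem[BFM14]{BFM14}
M.~Blondin, A.~Finkel, and P.~McKenzie.
Handling infinitely branching WSTS.
In \emph{Proc.\ ICALP}, 2014.

\bibitem[BFM17]{BFM17}
M.~Blondin, A.~Finkel, and P.~McKenzie.
Well behaved transition systems.
\emph{Logical Methods in Computer Science}, 13(3:24), 2017.
arXiv:1608.02636.

\bibitem[Bon75]{Bon75}
R.~Bonnet.
On the cardinality of the set of initial intervals of a partially
ordered set.
In \emph{Infinite and Finite Sets}, pages 189--198. North-Holland, 1975.

\bibitem[DSS20]{DSS20}
M.~D\v{z}amonja, S.~Schmitz, and Ph.~Schnoebelen.
On ordinal invariants in well quasi orders and finite antichain orders.
In \emph{Well-Quasi Orders in Computation, Logic, Language and
Reasoning}. Springer, 2020.

\bibitem[ET43]{ET43}
P.~Erd\H{o}s and A.~Tarski.
On families of mutually exclusive sets.
\emph{Annals of Mathematics}, 44:315--329, 1943.

\bibitem[FG09]{FG09}
A.~Finkel and J.~Goubault-Larrecq.
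Forward analysis for WSTS, Parts I and II.
In \emph{Proc.\ STACS} and \emph{Proc.\ ICALP}, 2009.
arXiv:0902.1587 and arXiv:1208.4549.

\bibitem[Fin87]{Fin87}
A.~Finkel.
A generalization of the procedure of Karp and Miller to well structured
transition systems.
In \emph{Proc.\ ICALP}, pages 499--508, 1987.

\bibitem[FM14]{FM14}
E.~Frittaion and A.~Marcone.
Reverse mathematics and initial intervals.
\emph{Annals of Pure and Applied Logic}, 165:858--879, 2014.
arXiv:1303.2926.

\bibitem[Fra86]{Fra86}
R.~Fra\"iss\'e.
\emph{Theory of Relations}.
North-Holland, 1986.

\bibitem[GP17]{GP17}
J.~Goubault-Larrecq and M.~Pouzet.
A few characterizations of topological spaces with no infinite discrete
subspace.
arXiv:1712.08739.

\bibitem[GRV06]{GRV06}
G.~Geeraerts, J.-F. Raskin, and L.~Van Begin.
Expand, Enlarge and Check: New algorithms for the coverability problem
of WSTS.
\emph{Journal of Computer and System Sciences}, 72:180--203, 2006.

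\bibitem[KT90]{KT90}
I.~K\v{r}\'i\v{z} and R.~Thomas.
Ordinal types in Ramsey theory and well-partial-ordering theory.
In \emph{Mathematics of Ramsey Theory}. Springer, 1990.

\bibitem[Pac82]{Pac82}
J.~Pachl.
Reachability problems for communicating finite state machines.
Research Report CS-82-12, University of Waterloo, 1982.

\end{thebibliography}

\end{document}
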